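\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\BB{\mathbb B}
\newcommand\OO{\mathcal O}
\newcommand\MM{\mathcal M}
\newcommand\LL{\mathcal L}
\newcommand\EE{\mathcal E}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\ee{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
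\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Theta forms and the uniform Shafarevich problem]{Theta forms on Picard modular varieties and an application to the uniform Shafarevich problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count principally polarised abelian varieties of dimension $g\geq 3$ over a number field, with multiplication of signature $(g-1,1)$ by the integers of $\QQ(\sqrt{-D})$. Suppose that $g$ is odd and that $D\equiv 3 \pmod 8$ is large. We prove that, outside a fixed proper closed subset of the moduli space, at most $C^{1+|S|}$ of them are semistable away from a finite set of primes $S$. No level structure is imposed. In particular $O(N^\varepsilon)$ of them have conductor of norm $N$, which is the bound expected, and still unknown, for elliptic curves. For all $g\geq 3$ and all $D$ we prove the same bound, with no exceptional subset, for those with good reduction outside $S$ and a given semisimplified $2$-torsion.
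\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Faltings' proof of the Shafarevich conjecture \cite{Fal83}, a number field $K$ carries only finitely many principally polarised abelian varieties of dimension $g$ with good reduction outside a finite set $S$. The estimates that this proof yields depend on the size of the primes in $S$. The uniform Shafarevich problem asks for a bound in terms of the cardinality $|S|$. Quadratic twists show that the best possible shape is $C^{1+|S|}$. Such a bound gives $O(N^\varepsilon)$ varieties whose conductor has norm $N$.

The problem is open already for elliptic curves over $\QQ$. Brumer and Silverman \cite{BS} proved that there are $O(N^{1/2+\varepsilon})$ curves of conductor $N$, and obtained $O(N^\varepsilon)$ under standard conjectures on $L$-functions. The exponent was lowered by Helfgott and Venkatesh \cite{HV}, and the expected bound holds on average over $N$ by Duke and Kowalski \cite{DK}. For curves with rational $2$-torsion, an exponential bound follows from Evertse's theorem on the $S$-unit equation \cite{Eve}. For general moduli spaces, Ellenberg, Lawrence and Venkatesh \cite{ELV} bound the number of integral points of bounded height, but there $S$ is fixed.

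In this article we treat abelian varieties of Picard type. Let $E=\QQ(\sqrt{-D})\subset\CC$ be the imaginary quadratic field of discriminant $-D$, and let $\OO$ be its ring of integers. Let $g\geq 3$. Denote by $\MM$ the moduli stack of principally polarised abelian varieties of dimension $g$ with an action of $\OO$ of signature $(g-1,1)$. Denote by $a(D)$ the number of distinct values of $a$ among the reduced binary quadratic forms $(a,b,c)$ of discriminant $-D$ with $a<c$. Our main result is the following.

\begin{theorem}\label{thmA}
Suppose that $g$ is odd, that $D\equiv 3\pmod 8$ and that $a(D)\geq g+1$. There is a nowhere dense Zariski closed subset $\mathcal Z$ of the coarse space of $\MM_{\overline\QQ}$ with the following property. For every number field $K\supset E$ there is a constant $C$ such that, for every finite set $S$ of primes of $K$, the number of isomorphism classes of $A\in\MM(K)$ which lie outside $\mathcal Z$ and have semistable reduction away from $S$ is at most
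\[ C^{1+|S|}.\]
\end{theorem}

For a given $g$, the inequality $a(D)\geq g+1$ excludes only finitely many $D$ (Lemma \ref{lemforms}). For $g=3$ one may take $D=251$. The primes of bad semistable reduction are unrestricted in Theorem \ref{thmA}. So even the finiteness is not contained in the Shafarevich conjecture: for $S=\emptyset$, the theorem says that only finitely many semistable $A\in\MM(K)$ lie outside $\mathcal Z$.

When the $2$-torsion is controlled, the hypotheses on $g$ and $D$ and the exceptional subset all disappear.

\begin{theorem}\label{thmB}
Let $E$ and $g\geq 3$ be arbitrary. Let $K\supset E$ be a number field, and let $\overline\rho$ be a semisimple representation of its absolute Galois group on $\mathbb F_2^{2g}$. There is a constant $C$ such that, for every finite set $S$ of primes of $K$, the number of isomorphism classes of $A\in \MM(K)$ with good reduction away from $S$ and $A[2]^{ss}\simeq\overline\rho$ is at most $C^{1+|S|}$.
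\end{theorem}

Take for $S$ the set of primes above an integer $N$. Since $C^{\omega(N)}=O_\varepsilon(N^\varepsilon)$, we get the analogue of the bound of Brumer and Silverman, unconditionally.

\begin{corollary}
Under the hypotheses of Theorem \ref{thmA}, the number of $A\in\MM(K)$ outside $\mathcal Z$ whose conductor has norm $N$ is $O_{K,g,\varepsilon}(N^\varepsilon)$. For every $E$ and $g\geq3$, the number of $A\in\MM(K)$ with $A[2]^{ss}\simeq\overline\rho$ whose conductor has norm $N$ is $O_{K,\overline\rho,\varepsilon}(N^\varepsilon)$.
\end{corollary}

The closest earlier work is that of Dimitrov and Ramakrishnan \cite{DR}. They apply Faltings' theorem on subvarieties of abelian varieties \cite{Fal94} to the Albanese map of a ball quotient. They prove the finiteness of rational points at sufficiently deep level in every dimension. For $g=3$ they reach explicit levels supported on the primes dividing $D$, by means of Rogawski's description of the non-tempered endoscopic representations of $U(2,1)$ \cite{Rog}. We borrow their use of the Albanese map. Their results concern one level structure at a time, and give no bound as $S$ varies. To our knowledge, Theorem \ref{thmA} is the first unconditional bound depending only on $|S|$ for a dense open part of a non-compact Shimura variety of level one.

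The counting follows the pattern of \cite{BS}: lift the points to a covering, bound a Mordell--Weil rank by descent, and bound the number of points by an exponential of the rank. For the last step we use R\'emond's theorem \cite{Rem}. For elliptic curves the covering has degree $6$, and torsion in class groups enters the estimate. It does not enter if the covering group is a $2$-group. The main point is therefore to find a covering of the level one stack, with group a $2$-group, whose Albanese variety is large.

We get it from gradients of theta functions, a construction of one-forms which is due to Shimura \cite{Shi} (see also \cite{CG}). When $D$ is odd, the hermitian form singles out a theta characteristic which is fixed by the full unitary group. It is odd exactly when $g$ is odd and $2$ is inert in $E$. Twisting by ideal classes then gives many one-forms of level one, with multipliers of order dividing $8$. These multipliers are unramified along the boundary, which is why semistable primes cost nothing. The Fourier--Jacobi expansions of the forms show that the Albanese image is of general type and of maximal dimension. For Theorem \ref{thmB} we use all the theta characteristics. They make the Albanese map an immersion on a covering of $2$-power degree. Immersions on unspecified coverings appear in \cite{Eys} and \cite{LP}.

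Let us say what is not proved. We do not solve the uniform Shafarevich problem for all of $\MM$: the subset $\mathcal Z$ is not determined, and its points are counted only by Theorem \ref{thmB}. When $g$ is even or $2$ splits in $E$, our forms of level one vanish. The method says nothing new about elliptic curves.

\section{Picard modular varieties}

\subsection{Global datum}
Put $n=g-1\geq 2$, $\delta=i\sqrt D$ and $\ee(x)=\exp(2\pi i x)$. Hermitian forms are linear in the first variable. Number fields are subfields of $\CC$.

The stack $\MM$ over $\OO[1/2D]$ classifies triples $(A,\iota,\lambda)$. Here $A$ is an abelian scheme of dimension $g$, $\iota$ is an action of $\OO$ of signature $(n,1)$ on $\Lie A$, and $\lambda$ is a principal polarisation whose Rosati involution induces the conjugation of $\OO$. We write $A$ for the triple.

Let $(L,h)$ be a self-dual hermitian $\OO$-lattice of signature $(n,1)$, and let $V=L\otimes_\OO\CC$. The alternating form
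\[\psi(x,y)=\Tr_{E/\QQ}\big(h(x,y)/\delta\big)\]
is unimodular on $L$. Let $\BB$ be the ball of negative lines in $V$. For $z\in\BB$, let $J_z$ be the complex structure on $V$ which equals $i$ on $z^\perp$ and $-i$ on $z$. Then $\psi(J_zx,x)>0$ for $x\neq0$, and $(V,J_z)/L$ is a point of $\MM(\CC)$. In this way $\MM(\CC)$ is the disjoint union of the orbifolds
\[\MM_L=[U(L)\backslash\BB],\]
where $L$ runs over finitely many isometry classes. We denote by $\Gamma(m)\subset U(L)$ the principal congruence subgroup of level $m$. For $m\geq3$ it is neat and contained in $SU(L)$.

Let $\LL$ be the tautological line bundle on $\BB$. Let $\EE$ be the Hodge bundle, whose fibre at $z$ is the space of $J_z$-linear forms on $V$. This space is the direct sum of the $\CC$-linear forms vanishing on $z$ and of the forms $h(v,\cdot)$ with $v\in z$. Fixing a volume form on $V$, we get $SU(V)$-equivariant isomorphisms of holomorphic bundles
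\begin{equation}\label{eqbundles}
\EE=(V/\LL)^*\oplus\LL,\qquad \det\EE=\LL^{2},\qquad \Omega^1_\BB=(V/\LL)^*\otimes\LL .
\end{equation}
The last one sends $\phi\otimes v$ to the one-form $\phi(dv)$.

\subsection{Cusps}\label{seccusps}
The cusps correspond to the isotropic $E$-lines $\ell=Ee$ in $L\otimes\QQ$. The transvections
\[T_t(x)=x+it\,h(x,e)e,\qquad t\in\RR,\]
form a one-parameter subgroup of $SU(V)$. It meets $U(L)$ in an infinite cyclic group, of which we fix a generator $T_\ell$.

Choose an isotropic vector $f\in V$ with $h(f,e)=1$, and let $W=\{e,f\}^\perp$. This space is positive definite of dimension $n-1\geq1$. Each $z\in\BB$ is spanned by a unique vector
\[v=f+w+i\tau e,\qquad w\in W,\quad \im\tau>|w|^2/2 .\]

Let $\Gamma\subset U(L)$ be neat and of finite index, and put $X=\Gamma\backslash\BB$. The stabiliser of $\ell$ in $\Gamma$ acts by transformations
\begin{equation}\label{eqheis}
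(\tau,w)\longmapsto(\tau+i\,h(w,w_0)+c,\ w+w_0),\qquad \im c=|w_0|^2/2,
\end{equation}
where $w_0$ runs over a lattice of $W$. Its centre acts by $\tau\mapsto\tau+t_0\ZZ$ for some $t_0>0$. The toroidal compactification $\overline X$ is smooth and projective \cite{AMRT}. Near the cusp it has local coordinates $w$ and $\ee(\tau/t_0)$, and the boundary is the zero locus of the latter. The Baily--Borel compactification is projective and adds finitely many points to $X$ \cite{BB}.

The following form of Koecher's principle is well known. We include its proof.

\begin{lemma}\label{lemkoecher}
Every holomorphic one-form on $X$ extends holomorphically to $\overline X$.
\end{lemma}

\begin{proof}
Expand the form at a cusp as $\sum_{k\in\ZZ}\ee(k\tau/t_0)\,(f_k\,d\tau+\omega_k)$, where $f_k$ is an entire function and $\omega_k$ a holomorphic one-form on $W$. Each term is invariant under \eqref{eqheis}, and so is its coefficient of $d\tau$. The function $\im\tau-|w|^2/2$ is also invariant. Hence $|f_k(w)|^2\exp(-2\pi k|w|^2/t_0)$ is periodic, and so bounded. For $k<0$, Liouville's theorem gives $f_k=0$. The same argument then applies to the coefficients of $\omega_k$, and gives $\omega_k=0$.

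For $k=0$, the function $f_0$ is constant and
\[\omega_0(w+w_0)-\omega_0(w)=-if_0\,h(dw,w_0).\]
The coefficients of $\omega_0$ have periodic derivatives, so they are affine. The left side is therefore $\CC$-linear in $w_0$, while the right side is antilinear. Thus $f_0=0$. The remaining terms are holomorphic in $w$ and $\ee(\tau/t_0)$.
\end{proof}

\begin{corollary}\label{coralb}
Let $\Gamma'\subset U(L)$ be any subgroup of finite index, and let $X'=\Gamma'\backslash\BB$, a variety over $\overline\QQ$. There is a morphism $\varphi:X'\to B$ to an abelian variety over $\overline\QQ$ such that every $\Gamma'$-invariant holomorphic one-form on $\BB$ is the pullback of an invariant form on $B$.
\end{corollary}

\begin{proof}
Take $\Gamma\subset\Gamma'$ neat, normal and of finite index. As a finite \'etale covering of $\MM_L$, the variety $X$ is defined over $\overline\QQ$, together with the action of $\Gamma'/\Gamma$. Let $\varphi_0:X\to B$ be the Albanese map of a smooth compactification. By Lemma \ref{lemkoecher}, every holomorphic one-form on $X$ is a pullback by $\varphi_0$. The map $\varphi=\sum_{\gamma\in\Gamma'/\Gamma}\varphi_0\circ\gamma$ factors through $X'$ and has the required property.
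\end{proof}

\subsection{Integral models}
We use the arithmetic toroidal compactification in the following form; see \cite[Theorem 6.4.1.1]{Lan13}, \cite{Lan12}, and \cite[\S2]{How} for the present case.

\begin{theorem}\label{thmcomp}
Suppose $D$ odd. There is a smooth proper Deligne--Mumford stack $\overline\MM$ over $\OO[1/2D]$, containing $\MM$ as the complement of a divisor, with the following properties.
\begin{enumerate}
\item Let $R$ be a discrete valuation ring over $\OO[1/2D]$, with fraction field $F$ of characteristic zero. If $A\in\MM(F)$ has semistable reduction, then $A$ extends to a point of $\overline\MM(R)$.
\item The orbifold $\overline\MM(\CC)$ is the toroidal compactification of $\MM(\CC)$. In particular the small loops around the boundary of $\MM_L$ are the elements $T_\ell^{\pm1}$.
\end{enumerate}
\end{theorem}

\section{Theta forms}

\subsection{Construction}\label{secconstr}
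A symplectic basis of $L$ is an identification $L=\ZZ^g\oplus\ZZ^g$, $x=(k,l)$, for which $\psi(x,x')={}^tk\,l'-{}^tk'\,l$. For each $z\in\BB$ there is then a unique matrix $\Pi(z)$ in the Siegel upper half space such that
\[\zeta(x)=\Pi(z)k+l\in\CC^g\]
is $J_z$-linear. The map $z\mapsto\Pi(z)$ is holomorphic and injective, and $\zeta_1,\dots,\zeta_g$ is a holomorphic frame of $\EE$. Since $\BB$ is simply connected, \eqref{eqbundles} provides a nowhere vanishing section $s$ of $\LL$, unique up to sign, with
\[s^2=\zeta_1\wedge\dots\wedge\zeta_g.\]

\begin{definition}
A \emph{characteristic} on $L$ is a map $\mu:L\to\ZZ/2\ZZ$ such that $\mu(x+y)=\mu(x)+\mu(y)+\psi(x,y)$.
\end{definition}

In a symplectic basis we can write $\mu(k,l)={}^tk\,l+2\,{}^t\epsilon\,l+2\,{}^t\epsilon'\,k$, with $\epsilon,\epsilon'\in\{0,\frac12\}^g$. The associated theta function is
\[\theta_\mu(\Pi,\zeta)=\sum_{k\in\ZZ^g}\ee\Big(\tfrac12\,{}^t(k+\epsilon)\Pi(k+\epsilon)+{}^t(k+\epsilon)(\zeta+\epsilon')\Big).\]
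We recall two classical facts; see \cite[Chapter II]{Igu} and \cite[Chapters 4 and 8]{BL}.

\begin{enumerate}
\item[(T1)] Change the symplectic basis, so that $\Pi'=(a\Pi+b)(c\Pi+d)^{-1}$ and $\zeta'={}^t(c\Pi+d)^{-1}\zeta$. Let $\theta'_\mu$ be the function attached to the same $\mu$ in the new basis. Then
\[\theta'_\mu(\Pi',\zeta')=u\,\det(c\Pi+d)^{1/2}\,\ee\big(\tfrac12\,{}^t\zeta(c\Pi+d)^{-1}c\,\zeta\big)\,\theta_\mu(\Pi,\zeta),\]
where $u$ is a constant with $u^8=1$.
\item[(T2)] For fixed $\Pi$, the functions $\theta_\mu(\Pi,2\zeta)$ form a basis of the sections of the fourth power of a theta bundle. This power is very ample by Lefschetz's theorem. Hence the differentials $d_\zeta\theta_\mu(\Pi,0)$ span the cotangent space at the origin.
\end{enumerate}

\begin{definition}
The \emph{theta form} $\eta_\mu\in H^0(\BB,\Omega^1)$ is the image of $d_\zeta\theta_\mu(\Pi(z),0)\otimes s$ under the projection
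\[\EE\otimes\LL\longrightarrow(V/\LL)^*\otimes\LL=\Omega^1_\BB.\]
\end{definition}

\begin{proposition}\label{propeigen}
\leavevmode
\begin{enumerate}
\item Up to an eighth root of unity, $\eta_\mu$ depends only on $\mu$.
\item If $\gamma\in SU(L)$ preserves $\mu$, then $\gamma^*\eta_\mu=u\,\eta_\mu$ with $u^8=1$.
\item The forms $\eta_\mu$ generate $\Omega^1_\BB$ at every point.
\end{enumerate}
\end{proposition}

\begin{proof}
A change of basis replaces $s$ by $\pm\det(c\Pi+d)^{-1/2}s$. The exponential factor in (T1) is $1+O(\zeta^2)$, so it does not affect the differential at $\zeta=0$. This proves (1). The isomorphisms \eqref{eqbundles} are equivariant, so $\gamma^*\eta_\mu$ is the theta form of $\mu\circ\gamma$, computed in the transported basis. Thus (2) follows from (1). Finally (3) follows from (T2).
\end{proof}

\subsection{The invariant characteristic}
Suppose that $D$ is odd. For $x=x_1+x_2(1+\delta)/2\in\OO$ we have $\Tr x=2x_1+x_2$ and $\Tr(x/\delta)=x_2$. Hence $\Tr h\equiv\psi\pmod 2$ on $L$, and
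\[\mu_0(x)=h(x,x)\bmod 2\]
is a characteristic. It is preserved by all of $U(L)$.

For a fractional ideal $\fa$, the lattice $\fa L$ with the form $h/\Nm\fa$ is again self-dual. It has the same unitary group and the same ball as $L$.

\begin{definition}
We denote by $\eta_\fa$ the theta form of the characteristic $\mu_0$ of the lattice $(\fa L,h/\Nm\fa)$.
\end{definition}

\begin{proposition}\label{propcusp}
The group $SU(L)$ multiplies $\eta_\fa$ by eighth roots of unity, and every transvection $T_\ell$ fixes $\eta_\fa$.
\end{proposition}

\begin{proof}
The first assertion is Proposition \ref{propeigen}(2). For the second, we may replace $L$ by $\fa L$ and assume $\fa=\OO$. The sublattice $L\cap\ell$ is primitive and $\psi$-isotropic of rank $2$. So we can choose a symplectic basis in which
\[L\cap\ell=\{(0,l):l_3=\dots=l_g=0\}.\]
Since $h$ vanishes on $\ell$, so does $\mu_0$. This means that $\epsilon_1=\epsilon_2=0$.

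The orthogonal of $\ell$ is the same for $\psi$ and for $h$. Hence $T_t$ fixes the subspace $k=0$ pointwise. Moreover $T_t-1$ takes its values in $\ell\otimes\RR$. It follows that $T_t(k,l)=(k,l+t\Sigma k)$, where $\Sigma$ is a real symmetric matrix supported in the upper left $2\times2$ block. Therefore $T_t$ preserves the frame $\zeta$, and $\Pi(T_tz)=\Pi(z)-t\Sigma$. It preserves $s$ up to sign, and the sign is $+1$ by continuity in $t$.

Now take $t$ such that $T_t=T_\ell$. As $T_\ell$ preserves $\mu_0$, (T1) gives
\[\theta_{\mu_0}(\Pi-t\Sigma,\zeta)=u\,\theta_{\mu_0}(\Pi,\zeta).\]
The terms with $k_1=k_2=0$ are the same in the two series, because $\epsilon_1=\epsilon_2=0$. Comparing Fourier coefficients in $\zeta$ gives $u=1$.
\end{proof}

\subsection{Fourier--Jacobi expansion}\label{secFJ}
From here to the end of Section \ref{seclevelone}, we assume that $g$ is odd and $D\equiv3\pmod 8$. By Lemma \ref{lemlattice} we can write an orthogonal decomposition
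\[L=(\OO e\oplus\OO f)\oplus\fb_1\oplus\dots\oplus\fb_{n-1}.\]
Here $e$ and $f$ are isotropic with $h(f,e)=1$, and $\fb_j$ is a fractional ideal with the form $x\overline y/\Nm\fb_j$. We use the coordinates $\tau$ and $w=(w_1,\dots,w_{n-1})$ of Section \ref{seccusps} at the cusp $Ee$, and we put $q=\ee(\tau/\sqrt D)$.

\begin{proposition}\label{propFJ}
Let $\fa$ be a fractional ideal. There are odd entire functions $\sigma_{\fa,j}$ on $\CC$, whose zeros are simple and are exactly the points of $\fa\fb_j$, with the following property. Put $\Phi_\fa(w)=\prod_j\sigma_{\fa,j}(w_j)$, and let $\lambda_\fa$ be its linear term at $w=0$. Then, up to a non-zero constant,
\[\eta_\fa=d\Big(\lambda_\fa(w)+\sum_{0\neq\alpha\in\fa}\alpha^{-1}\,\Phi_\fa(\alpha w)\,q^{\Nm\alpha/\Nm\fa}\Big).\]
\end{proposition}

\begin{proof}
Choose a symplectic basis of $\fa L$ which is adapted to the orthogonal decomposition. On the first summand, take the $k$-vectors in $\fa f$ and the $l$-vectors in $\fa e$. Write $k=(k',k'')$ and $\zeta=(\zeta',\zeta'')$, where $k'$ and $\zeta'$ have two components. Since $\mu_0$ vanishes on $\fa e$ and on $\fa f$, the first two components of $\epsilon$ and of $\epsilon'$ are zero. Splitting $\Pi$ into blocks, we get
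\begin{equation}\label{eqsplit}
\theta_{\mu_0}=\sum_{k'\in\ZZ^2}\ee\big(\tfrac12\,{}^tk'\Pi_{11}k'+{}^tk'\zeta'\big)\,\vartheta(\zeta''+\Pi_{21}k'),
\end{equation}
where $\vartheta$ is a theta function with period matrix $\Pi_{22}$.

We compute each ingredient. Write $x=x_1f+x_0+x_2e$ with $x_0\in W$. The forms
\[\rho(x)=x_2-i\tau x_1,\qquad y(x)=x_0-x_1w\in W\]
are $\CC$-linear and vanish on $v$, so they give a frame of $(V/\LL)^*$. Together with
\[\rho'(x)=h(v,x)=\overline{x_2}+h(w,x_0)+i\tau\overline{x_1}\]
they give a frame of $\EE$.

Let $P\subset W$ be the real span of the $l$-vectors lying in $W$. These vectors form a complex basis of $W$, and in this basis $\zeta''=y$. Hence $\vartheta$ is the theta function of the fixed abelian variety $\prod_j\CC/\fa\fb_j$, with the characteristic $\mu_0$. As $2$ is inert in $E$, the characteristic $\mu_0$ equals $1$ on every non-zero class of $\fa\fb_j/2\fa\fb_j$. So it is the odd characteristic on each factor. Thus $\vartheta$ is a product of $n-1$ odd functions of one variable, with simple zeros exactly on the lattices $\fa\fb_j$. Since $n-1$ is odd, $\vartheta$ is odd.

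The form $h$ is real and symmetric on $P$. Let $R$ be its $\CC$-bilinear extension to $W$. It is diagonal in the $w_j$, and $h(w,p)=R(w,p)$ for $p\in P$.

Let $\alpha f\in\fa f$ be the vector with coordinates $k=(k',0)$ and $l=0$. Put $\beta=\alpha/(\delta\Nm\fa)$. The form ${}^tk'\zeta'$ is the unique $J_z$-linear form which vanishes on $P$ and sends $x_2e$ to $\Tr(\alpha\overline{x_2}/(\delta\Nm\fa))=\overline\beta x_2+\beta\overline{x_2}$. Therefore
\[{}^tk'\zeta'=\overline\beta\rho+\beta\big(\rho'-R(w,y)\big).\]
At the point $x=\alpha f$ we have $\rho=-i\tau\alpha$, $\rho'=i\tau\overline\alpha$ and $y=-\alpha w$. Evaluating $\zeta''$ and ${}^tk'\zeta'$ there gives
\[\Pi_{21}k'=-\alpha w,\qquad \tfrac12\,{}^tk'\Pi_{11}k'=\frac{\Nm\alpha}{\Nm\fa}\,\frac{\tau}{\sqrt D}+\frac{R(\alpha w,\alpha w)}{2\delta\Nm\fa}.\]

The product $\zeta_1\wedge\dots\wedge\zeta_g$ is a constant multiple of $\rho\wedge\rho'\wedge y_1\wedge\dots\wedge y_{n-1}$. So $s$ is a constant multiple of $v$. Under \eqref{eqbundles} we have $\rho\otimes v=i\,d\tau$ and $y\otimes v=dw$. Thus, up to a non-zero constant,
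\[\eta_\fa=i\,\frac{\partial\theta_{\mu_0}}{\partial\rho}\,d\tau+\sum_j\frac{\partial\theta_{\mu_0}}{\partial y_j}\,dw_j,\qquad\text{evaluated at }\rho=\rho'=y=0.\]
Put $\Phi_\fa(w)=\ee\big(R(w,w)/(2\delta\Nm\fa)\big)\vartheta(w)$. This is a product of the required shape. The term $\alpha=0$ of \eqref{eqsplit} contributes $d\lambda_\fa$. Since $\vartheta$ is odd, a term $\alpha\neq0$ contributes
\[q^{\Nm\alpha/\Nm\fa}\Big(2\pi\overline\beta\,\Phi_\fa(\alpha w)\,d\tau+\alpha^{-1}d\big(\Phi_\fa(\alpha w)\big)\Big).\]
Finally $2\pi\overline\beta=\alpha^{-1}\cdot 2\pi i\Nm\alpha/(\sqrt D\Nm\fa)$. So this contribution is the differential of $\alpha^{-1}\Phi_\fa(\alpha w)q^{\Nm\alpha/\Nm\fa}$.
\end{proof}

\begin{remark}
If $D$ is odd and either $g$ is even or $2$ splits in $E$, then $\mu_0$ is an even characteristic and $\eta_\fa=0$. This is the reason for the parity hypotheses of Theorem \ref{thmA}.
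\end{remark}

\section{The Albanese map in level one}\label{seclevelone}

\subsection{Admissible varieties}
By a coset in an abelian variety we mean a translate of an abelian subvariety.

\begin{definition}
An irreducible variety $U$ over $\overline\QQ$ is \emph{admissible} if there is a quasi-finite morphism $\varphi:U\to B$ to an abelian variety, such that $\varphi(U)$ meets no coset of positive dimension contained in the closure of $\varphi(U)$.
\end{definition}

Let $Y$ be an irreducible closed subvariety of an abelian variety, with finite stabiliser. By Kawamata's theorem \cite{Kaw}, the union of the cosets of positive dimension contained in $Y$ is a proper closed subset of $Y$. This gives the following criterion.

\begin{lemma}\label{lemkaw}
Let $X$ be an irreducible variety over $\overline\QQ$, and let $\varphi:X\to B$ be a morphism to an abelian variety. Suppose that the closure of $\varphi(X)$ has dimension $\dim X$ and finite stabiliser. Then $X$ has a dense open subset which is admissible.
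\end{lemma}

\subsection{Independence of the leading terms}
For an integral ideal $\fc$, consider the meromorphic one-form
\[\omega_\fc=d\log\big(q^{\Nm\fc}\,\Phi_{\fc^{-1}}(w)\big)=\Nm\fc\,\frac{dq}q+\sum_{j=1}^{n-1}\frac{\sigma'_{\fc^{-1},j}}{\sigma_{\fc^{-1},j}}(w_j)\,dw_j .\]

\begin{lemma}\label{lemindep}
If $\fc_1,\dots,\fc_n$ are distinct integral ideals, then $\omega_{\fc_1}\wedge\dots\wedge\omega_{\fc_n}\neq0$.
\end{lemma}

\begin{proof}
Fix $j$. We claim that the $n$ functions $\sigma'_{\fc_i^{-1},j}/\sigma_{\fc_i^{-1},j}$ are linearly independent over $\CC$. Given a non-trivial relation, choose $\fc_i$ of largest norm among the ideals which occur in it. Let $x$ lift a generator of the cyclic module $\fc_i^{-1}\fb_j/\fb_j$. If $x\in\fc_m^{-1}\fb_j$, then $\fc_i$ divides $\fc_m$. So exactly one term of the relation has a pole at $x$, which is absurd.

Now consider the matrix of the forms $\omega_{\fc_i}$ in the basis $dq/q,dw_1,\dots,dw_{n-1}$. Its first column is constant and non-zero. The column of $dw_j$ depends only on $w_j$, and by the claim its values span $\CC^n$. We can therefore choose $w_1,\dots,w_{n-1}$ one after the other so that the columns are independent.
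\end{proof}

\subsection{The theta covering}
Assume in addition that $a(D)\geq g+1$. Then $D>3$, so $\OO^\times=\{\pm1\}$. As $g$ is odd, $U(L)=\{\pm1\}\times SU(L)$.

Choose reduced forms $(a_i,b_i,c_i)$ of discriminant $-D$, for $1\leq i\leq g+1$, with $a_i<c_i$ and $a_1<\dots<a_{g+1}$. The lattice $\ZZ+\ZZ(b_i+\delta)/2a_i$ is the inverse of an integral ideal $\fc_i$ of norm $a_i$. On it, the quadratic form $\Nm\alpha\Nm\fc_i$ is $(a_i,b_i,c_i)$. Because $a_i<c_i$, its minimum $a_i$ is attained only at $\alpha=\pm1$. Put $\eta_i=\eta_{\fc_i^{-1}}$.

\begin{definition}\label{defgamma}
Let $\Gamma_\theta\subset SU(L)$ be the subgroup fixing $\eta_1,\dots,\eta_{g+1}$, and put $X_\theta=\Gamma_\theta\backslash\BB$.
\end{definition}

By Proposition \ref{propcusp}, the group $\Gamma_\theta$ is normal in $U(L)$, the quotient is a finite abelian $2$-group, and $\Gamma_\theta$ contains every $T_\ell$.

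\begin{proposition}\label{proplevelone}
The variety $X_\theta$ has a dense open subset which is admissible.
\end{proposition}

\begin{proof}
Let $\varphi:X_\theta\to B$ be given by Corollary \ref{coralb}, and let $Y$ be the closure of its image. Each $\eta_i$ is a pullback by $\varphi$. Write $\Phi_i$ and $\lambda_i$ for the functions attached to $\fc_i^{-1}$ in Proposition \ref{propFJ}. As $\Phi_i$ is odd, the terms $\alpha=1$ and $\alpha=-1$ are equal. After scaling $\eta_i$ we get
\[\eta_i=\tfrac12\,d\lambda_i+q^{a_i}\big(\Phi_i\,\omega_{\fc_i}+O(q)\big),\]
where the error term is taken in the basis $dq/q,dw_j$.

If $g\geq5$, then $\Phi_i$ vanishes to order $g-2\geq3$ at the origin, so $\lambda_i=0$. If $g=3$, each $\lambda_i$ is a non-zero multiple of the single coordinate $w$. In that case we subtract a multiple of $\eta_{g+1}$ from $\eta_1,\dots,\eta_g$ to remove the constant terms. This does not change the term in $q^{a_i}$. In both cases we have $g=n+1$ forms pulled back from $B$, with
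\begin{equation}\label{eqlead}
\eta_i=q^{a_i}\big(\Phi_i\,\omega_{\fc_i}+O(q)\big),\qquad 1\leq i\leq n+1.
\end{equation}
By Lemma \ref{lemindep}, $\eta_1\wedge\dots\wedge\eta_n\neq0$. Hence $\dim Y=n$.

Suppose that the stabiliser of $Y$ has positive dimension. Then some non-zero invariant vector field on $B$ is tangent to $Y$. Let $\Gamma\subset\Gamma_\theta$ be neat and of finite index, and let $X=\Gamma\backslash\BB$. The map $X\to Y$ is generically \'etale. So the vector field lifts to a non-zero rational vector field $\partial$ on $\overline X$, and each function $\eta_i(\partial)$ is constant.

Expand $\partial$ along the boundary component of the cusp $Ee$. The local equation of this component is $q^{1/m}$ for some integer $m\geq1$. We get
\[\partial=q^{r}\big(\partial_0+O(q^{1/m})\big),\qquad r\in\QQ,\]
where $\partial_0\neq0$ is a combination of $q\,\partial/\partial q$ and of the $\partial/\partial w_j$, with coefficients meromorphic in $w$. By \eqref{eqlead},
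\[\eta_i(\partial)=q^{a_i+r}\big(\Phi_i\,\omega_{\fc_i}(\partial_0)+O(q^{1/m})\big).\]
This is constant, so either $\omega_{\fc_i}(\partial_0)=0$ or $a_i+r=0$. The $a_i$ are distinct, so the second case occurs at most once. Thus $\partial_0$ is killed by $n$ of the forms $\omega_{\fc_i}$. By Lemma \ref{lemindep} this forces $\partial_0=0$, a contradiction. We conclude by Lemma \ref{lemkaw}.
\end{proof}

\section{The Albanese map in level a power of two}

In this section $E$ and $g\geq3$ are arbitrary. By a theorem of Nadel \cite{Nad}, for $m$ large in terms of $g$, the Siegel modular variety $\mathcal A_g(m)$ contains no curve of geometric genus $0$ or $1$. Fix such an $m\geq4$ which is a power of $2$.

The group $\Gamma(m)$ preserves every characteristic. By Proposition \ref{propeigen}(2), the elements fixing all the forms $\eta_\mu$ make up a normal subgroup of $2$-power index in $\Gamma(m)$. Let $\Gamma_2$ be the intersection of its conjugates under $\Gamma(2)$. Since $\Gamma(2)/\Gamma(m)$ is a $2$-group, so is $\Gamma(2)/\Gamma_2$. Put $X_2=\Gamma_2\backslash\BB$.

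\begin{proposition}\label{propleveltwo}
The variety $X_2$ is a finite union of locally closed admissible subvarieties.
\end{proposition}

\begin{proof}
By noetherian induction, it is enough to show that every irreducible closed subvariety $X'\subset X_2$ over $\overline\QQ$ has a dense open subset which is admissible. A point is admissible. Suppose that $X'$ is a curve. Its image in $\mathcal A_g(m)$ is a curve, so $X'$ has geometric genus at least $2$. We can then map its smooth locus to its Jacobian.

Suppose now that $\dim X'\geq2$, and let $\varphi:X_2\to B$ be given by Corollary \ref{coralb}. By Proposition \ref{propeigen}(3), $d\varphi$ identifies the tangent bundle $TX_2$ with a subbundle of the trivial bundle with fibre $\Lie B$. In particular $\varphi$ is quasi-finite. By Lemma \ref{lemkaw}, it remains to see that no non-zero $\nu\in\Lie B$ is tangent to the stabiliser of the closure of $\varphi(X')$.

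Such a $\nu$ would lie in $d\varphi(T_xX_2)$ for a general $x\in X'$. This is a closed condition, so it would hold for every $x\in X'$. We would get a nowhere vanishing holomorphic section of $TX_2$ over $X'$. The closure of $X'$ in the Baily--Borel compactification has only finitely many additional points. So a general linear section of the right codimension is a complete curve contained in $X'$. On its normalisation, the pullback of $TX_2$ would have a trivial line subbundle. But the ball has negative holomorphic bisectional curvature, so every such subbundle has negative degree. This is a contradiction.
\end{proof}

\section{Application to the uniform Shafarevich problem}

\subsection{Points over $2$-extensions}
We use R\'emond's quantitative form of the Mordell--Lang theorem.

\begin{theorem}[R\'emond \cite{Rem}]\label{thmremond}
Let $Y$ be a closed subvariety of an abelian variety $B$ over $\overline\QQ$. There is a constant $c$ such that, for every subgroup $\Lambda\subset B(\overline\QQ)$ of finite rank $r$, the set $Y(\overline\QQ)\cap\Lambda$ is covered by at most $c^{1+r}$ cosets contained in $Y$.
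\end{theorem}

\begin{definition}
Let $K\supset E$ be a number field, $S$ a finite set of primes of $K$, and $d\geq1$. We denote by $\mathcal F(S,d)$ the set of Galois extensions of $K$ which are unramified outside $S$ and whose degree is a power of $2$ not exceeding $d$.
\end{definition}

\begin{proposition}\label{propcount}
Let $U$ be admissible, by means of $\varphi:U\to B$. Suppose that $U$, $B$, $\varphi$ and all the points of $B[2]$ are defined over $K$. For each $d$ there is a constant $C$ such that, for every $S$,
\[\sum_{F\in\mathcal F(S,d)}|U(F)|\leq C^{1+|S|}.\]
\end{proposition}

\begin{proof}
We may add to $S$ the primes above $2$ and the primes of bad reduction of $B$. Let $K_S$ be the maximal pro-$2$ extension of $K$ unramified outside $S$, and let $\mathcal G=\Gal(K_S/K)$. By Kummer theory, the unit theorem and the finiteness of the class group, $\mathcal G$ is generated by
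\[r=c_K+|S|\]
elements, where $c_K$ depends only on $K$. A finite group of order at most $d$ receives at most $d^r$ continuous homomorphisms from $\mathcal G$. Hence $|\mathcal F(S,d)|\leq c_d\,d^r$, where $c_d$ is the number of groups of order at most $d$.

Let $F\in\mathcal F(S,d)$. The field $K_S$ is also the maximal pro-$2$ extension of $F$ unramified outside $S$. By Schreier's inequality, $\Gal(K_S/F)$ is generated by $dr$ elements. The Kummer map gives an injection
\[B(F)/2B(F)\hookrightarrow\Hom\big(\Gal(K_S/F),B[2]\big).\]
Thus $B(F)$ has rank at most $2dr\dim B$.

Apply Theorem \ref{thmremond} to $\Lambda=B(F)$ and to the closure of $\varphi(U)$. By admissibility, the cosets which meet $\varphi(U)$ are points. The fibres of $\varphi$ have bounded cardinality, say at most $c'$. So $|U(F)|\leq c'c^{1+2dr\dim B}$. Summing over $F$ gives the result.
\end{proof}

\subsection{Two reductions}\label{secred}
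Let $F/K$ be a Galois extension of degree at most $d$. The objects of $\MM(K)$ which become isomorphic over $F$ to a given $A$ are classified by $H^1(\Gal(F/K),\Aut A_F)$. The group $\Aut A_F$ embeds in $\mathrm{GL}_{2g}(\ZZ/3\ZZ)$. Hence the fibres of the map
\begin{equation}\label{eqforms}
\MM(K)/\!\simeq\ \longrightarrow\ \MM(F)/\!\simeq
\end{equation}
have cardinality bounded in terms of $d$ and $g$.

It follows that, in both theorems, we may replace $K$ by a finite Galois extension which does not depend on $S$. Indeed this multiplies $|S|$ by a bounded factor, and it preserves good reduction and semistable reduction. In particular we may assume that the geometric components of $\MM$ are defined over $K$. There are finitely many of them, so we may treat them one at a time.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix a component $\MM_L$, with compactification $\overline\MM_L$. Let $\Gamma_\theta$ be as in Definition \ref{defgamma}, and put $G=U(L)/\Gamma_\theta$. This is a finite $2$-group.

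By Proposition \ref{proplevelone}, there is an admissible dense open subset $U\subset X_\theta$. We shrink it so that its points have stabiliser $\{\pm1\}$ in $U(L)$. As $-1\notin\Gamma_\theta$, the variety $U$ is then an open substack of
\[\MM_\theta=[\Gamma_\theta\backslash\BB].\]
In the coarse space of $\MM_L$, we define $\mathcal Z$ to be the image of $X_\theta\smallsetminus U$. It is a proper closed subset, and it depends neither on $K$ nor on $S$.

The map $\MM_\theta\to\MM_L$ is an \'etale $G$-torsor. Since $\Gamma_\theta$ contains every $T_\ell$, Theorem \ref{thmcomp}(2) shows that it extends to an \'etale $G$-torsor over $\overline\MM_L$. We enlarge $K$ so that this torsor and the data of Proposition \ref{propcount} are defined over $K$. The torsor then spreads out to an \'etale torsor over the model of $\overline\MM_L$ over $\OO_{K,S_0}$, for some finite set $S_0$ containing the primes dividing $2D$.

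Let $A\in\MM_L(K)$ lie outside $\mathcal Z$ and be semistable away from $S$. By Theorem \ref{thmcomp}(1), it extends to an integral point of $\overline\MM_L$ at each prime outside $S\cup S_0$. So the fibre of the torsor at $A$ is unramified outside $S\cup S_0$. This fibre is therefore split by a field $F\in\mathcal F(S\cup S_0,|G|)$. Thus $A_F$ is the image of a point $x\in\MM_\theta(F)$, and $x\in U(F)$ because $A$ lies outside $\mathcal Z$.

By Proposition \ref{propcount}, there are at most $C^{1+|S|}$ pairs $(F,x)$, for some $C$ independent of $S$. Each pair determines $A_F$. By \eqref{eqforms}, it therefore accounts for a bounded number of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Section \ref{secred} we may assume that $\overline\rho$ is trivial. Let $\MM(2)\to\MM$ be the finite \'etale covering which classifies bases of $A[2]$. Its geometric components are the orbifolds $[\Gamma(2)\backslash\BB]$. Over each of them, the variety $X_2$ is an \'etale torsor under the $2$-group $\Gamma(2)/\Gamma_2$. We enlarge $K$ so that these components, these torsors, and the admissible subvarieties of Proposition \ref{propleveltwo} with the data of Proposition \ref{propcount} are all defined over $K$. The torsors spread out over $\OO_{K,S_0}$, for some finite set $S_0$ containing the primes dividing $2D$.

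Let $A\in\MM(K)$ have good reduction away from $S$, and suppose that $A[2]^{ss}$ is trivial. Then $F_1=K(A[2])$ is a Galois extension of bounded $2$-power degree, unramified outside $S\cup S_0$. Over $F_1$, the object $A$ lifts to a point of $\MM(2)$ which is integral outside $S\cup S_0$. The fibre of the torsor at this point is split by a Galois extension of $F_1$ of bounded $2$-power degree, again unramified outside $S\cup S_0$.

Let $F$ be the Galois closure of this extension over $K$. It belongs to $\mathcal F(S\cup S_0,d)$ for some $d$ independent of $A$ and $S$. The object $A_F$ comes from an $F$-point of one of the varieties $X_2$. We apply Proposition \ref{propcount} to each of the finitely many admissible subvarieties, and conclude with \eqref{eqforms}.
\end{proof}

\appendix

\section{Self-dual hermitian lattices}

\begin{lemma}\label{lemlattice}
Suppose $D$ odd, and let $L$ be self-dual of signature $(n,1)$ with $n\geq2$. Then $L$ is isometric to $H\oplus\OO^{n-2}\oplus\fb$. Here $H=\OO e\oplus\OO f$ is the hyperbolic plane, and $\fb$ is a fractional ideal with the form $x\overline y/\Nm\fb$.
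\end{lemma}

\begin{proof}
The lattice $\bigwedge^gL$ is self-dual, negative and of rank one. So it is isometric to a fractional ideal $\fb$ with the form $-x\overline y/\Nm\fb$. Put $L'=H\oplus\OO^{n-2}\oplus\fb$. Then $\bigwedge^gL'$ and $\bigwedge^gL$ are isometric.

The hermitian spaces $L\otimes\QQ$ and $L'\otimes\QQ$ have the same signature and the same determinant, so we may identify them by Landherr's theorem. Every element of norm $1$ in $E$ is the determinant of an isometry. We may therefore arrange that $\bigwedge^gL'=\bigwedge^gL$.

As $D$ is odd, two self-dual lattices in a hermitian space over $E\otimes\QQ_p$ are isometric, and they have orthogonal bases \cite{Jac}. Hence $L'=uL$ for some $u$ in the finite adelic unitary group, and $\det u$ is a unit at every prime. Using the orthogonal bases, we can change $u$ by an element of the stabiliser of $L$ so that $\det u=1$. Strong approximation for the indefinite group $SU$ then gives $L'\simeq L$.
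\end{proof}

\section{Reduced forms}

\begin{lemma}\label{lemforms}
Let $D$ be odd and put $k=a(D)$. Then the class number of $E$ is at most $k(k+1)+2^{k+1}$. In particular $a(D)$ tends to infinity with $D$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of first coefficients of the reduced forms $(a,b,c)$ with $a<c$, so that $|\mathcal A|=k$. Suppose that $a'<\sqrt D/2$ and that $-D$ is a square modulo $4a'$. Then there is a form $(a',b',c')$ with $|b'|\leq a'$, and $c'\geq D/4a'>a'$. So $a'\in\mathcal A$.

A reduced form satisfies $a\leq\sqrt{D/3}$. Hence every proper divisor of $a$ lies in $\mathcal A$, and $a$ has at most $k+1$ divisors. The number of reduced forms with first coefficient $a$ is at most the number of ideals of norm $a$, which is at most the number of divisors of $a$. So there are at most $k(k+1)$ reduced forms with $a<c$.

The reduced forms with $a=c$ have order at most $2$ in the class group. By genus theory there are at most $2^{\omega(D)-1}$ of them. Every prime divisor of $D$, except perhaps the two largest, is less than $\sqrt D/2$ and so lies in $\mathcal A$. Thus $\omega(D)\leq k+2$, and the bound follows. The last assertion follows from Heilbronn's theorem that the class number tends to infinity \cite{Hei}.
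\end{proof}

For example, the forms $(1,1,63)$, $(3,1,21)$, $(5,3,13)$ and $(7,1,9)$ show that $a(251)\geq4$.

\end{document}
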